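\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,geometry,parskip}

\title{A short proof of the asymptotic expansion for cyclic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Qq}{\mathcal{Q}}

\begin{document}

\begin{abstract}
Let $C(x)$ count the integers $n\le x$ that are not the order of any noncyclic group. Pollack refined a theorem of Erd\H{o}s by expanding $C(x)/x$ in an asymptotic series in powers of $1/\log\log\log x$. We give a short proof of this expansion. Sorting integers by the set of their small prime factors approximates $C(x)/x$ by an Euler product. Averaging Mertens' formula against $e^{-u}\,du$ then produces all terms of the series at once. The only results quoted from prime number theory are the theorems of Mertens and of Siegel and Walfisz.
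\end{abstract}

\maketitle

\section{Introduction}

A positive integer $n$ is said to be \emph{cyclic} when all groups with $n$ elements are cyclic. By a criterion going back to Dickson \cite{dickson} and Szele \cite{szele}, these are the $n$ with $\gcd(n,\phi(n))=1$. Let $C(x)$ be their counting function. Erd\H{o}s \cite{erdos} found that $C(x)\sim e^{-\gamma}x/\log\log\log x$, where $\gamma$ is Euler's constant, and Begunts \cite{begunts} supplied an error term. Pollack \cite{pollack} then obtained a complete asymptotic expansion, which is the subject of this note.

\begin{thm}[Pollack]\label{thm:main}
Define real numbers $c_1,c_2,\dots$ by the identity of formal power series
\begin{equation}\label{eq:ck}
1+\sum_{k\ge1}c_kt^k=\exp\bigg(\sum_{k\ge1}\frac{\Gamma^{(k)}(1)}{k}\,t^k\bigg).
\end{equation}
If $N$ is a fixed positive integer and $x$ is large, then
\[
C(x)=\frac{e^{-\gamma}x}{\log\log\log x}\bigg(1+\sum_{k=1}^{N}\frac{c_k}{(\log\log\log x)^k}\bigg)+O_N\bigg(\frac{x}{(\log\log\log x)^{N+2}}\bigg).
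\]
\end{thm}

For example, $c_1=-\gamma$, $c_2=\gamma^2+\frac1{12}\pi^2$, and $c_3=-\gamma^3-\frac14\gamma\pi^2-\frac23\zeta(3)$.

Pollack's method has been adapted to abelian and nilpotent numbers by Just \cite{just} and to Beatty sequences by Kang \cite{kang}. Another route, through M\"obius inversion and a series of truncations, is provided by Stucky's theorem on multiplicative functions of $\gcd(n,\phi(n))$ \cite{stucky}.

Our proof passes through the formula
\begin{equation}\label{eq:product}
C(x)=x\prod_p\bigg(1-\frac{1-(\log x)^{-1/p}}{p}\bigg)+O\bigg(\frac{x}{(\log\log x)^{1/4}}\bigg).
\end{equation}
With the weaker error term $O_K(x/(\log\log\log x)^K)$, an equivalent formula is the case $g=\mu$ of \cite[Theorem 1.1]{stucky}.

We keep Erd\H{o}s's observation that the primes near $\log\log x$ are the critical ones. We also keep Pollack's device of fixing the small primes $p$ dividing $n$ and sieving out the primes $q\equiv1\pmod p$ up to a small power of $x$. The simplification comes from three changes.

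First, in \cite{pollack} the noncyclic integers are grouped by the \emph{number} of their prime factors in a narrow window. The groups are recombined through two multinomial approximations and subtracted from a larger count. We count the cyclic integers directly, by the \emph{set} of all their prime factors up to $(\log\log x)^2$. The main terms then add up exactly to an Euler product.

Second, we observe that the logarithm of this product is essentially
\[
\int_0^\infty e^{-u}\log\prod_{p\le(\log\log x)/u}\Big(1-\frac1p\Big)\,du.
\]
Mertens' formula and the Taylor series of the logarithm now give \eqref{eq:ck}. This replaces the expansion in \cite{pollack} of a truncated integral, with its integrations by parts and its resummation of boundary terms.

Third, crude tools suffice. Both \cite{pollack} and \cite{stucky} use the fundamental lemma of the sieve. Both also use an estimate of Norton \cite{norton} and Pomerance \cite{pomerance}, whose usual proof combines the Siegel--Walfisz theorem with the Brun--Titchmarsh inequality. Here the only sieve is inclusion--exclusion.

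\subsection*{Notation}
Throughout, $p$ and $q$ denote primes, $\tau$ is the divisor function, and $\log_2t=\log\log t$. Implied constants are absolute unless a subscript indicates otherwise.

\section{Lemmata}

Put
\[
M(t)=\sum_{p\le t}\log\Big(1-\frac1p\Big)\qquad(t>0).
\]
We quote two classical results. Mertens' theorem \cite[Theorem 2.7]{MV} says that $M(t)+\log_2t\to-\gamma$ as $t\to\infty$. The Siegel--Walfisz theorem \cite[\S11.3]{MV} implies that for $A>0$, $t\ge3$ and $m\le(\log t)^2$, the number of primes $q\le t$ with $q\equiv1\pmod m$ is
\[
\frac1{\phi(m)}\int_2^t\frac{du}{\log u}+O_A\bigg(\frac{t}{(\log t)^{A+1}}\bigg).
\]
By partial summation, whenever $X\ge T\ge3$ and $m\le(\log T)^2$,
\begin{equation}\label{eq:SW}
\sum_{\substack{T<q\le X\\ q\equiv1\ (\mathrm{mod}\ m)}}\frac1q=\frac{\log_2X-\log_2T}{\phi(m)}+O_A\big((\log T)^{-A}\big).
\end{equation}

Our first lemma is the familiar sharpening of Mertens' theorem.

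\begin{lem}\label{lem:mertens}
For $A>0$ and $t\ge3$, we have $M(t)=-\gamma-\log_2t+O_A((\log t)^{-A})$.
\end{lem}

\begin{proof}
Since $\log(1-1/p)=-1/p+O(1/p^2)$, the case $m=1$ of \eqref{eq:SW} gives
\[
M(X)+\log_2X=M(t)+\log_2t+O_A((\log t)^{-A})\qquad(X\ge t).
\]
Let $X\to\infty$.
\end{proof}

The second is a weak form of the Norton--Pomerance estimate.

\begin{lem}\label{lem:AP}
For all integers $m\ge1$ and all $X\ge3$,
\[
\sum_{\substack{q\le X\\ q\equiv1\ (\mathrm{mod}\ m)}}\frac1q=\frac{\log_2X}{\phi(m)}+O(m^{-1/2}).
\]
\end{lem}

\begin{proof}
Let $T=\exp(2\sqrt m)$. If $X\le T$, the sum is at most $\sum_{j\le T}1/(jm)\ll m^{-1/2}$, and the main term is also $O(m^{-1/2})$ because $\phi(m)\gg m^{2/3}$. If $X>T$, add \eqref{eq:SW}, with $A=1$, to the case $X=T$.
\end{proof}

The third is Legendre's sieve with Rankin's trick, a known combination (compare Murty and Saradha \cite{MS}).

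\begin{lem}\label{lem:legendre}
Let $X>0$ and $w\ge3$, and let $R$ be a product of distinct primes not exceeding $w$. Then
\[
\#\{b\le X:\gcd(b,R)=1\}=X\prod_{p\mid R}\Big(1-\frac1p\Big)+O\big(X^{1-1/\log w}(\log w)^3\big).
\]
\end{lem}

\begin{proof}
The count equals $\sum_{d\mid R}\mu(d)\lfloor X/d\rfloor$. Let $\delta=1/\log w\in(0,1)$. For $t>0$ we have $0\le t-\lfloor t\rfloor\le\min(1,t)\le t^{1-\delta}$, and for $p\le w$ we have $p^\delta<3$. Removing the floors therefore costs at most
\[
\sum_{d\mid R}(X/d)^{1-\delta}\le X^{1-\delta}\prod_{p\le w}\Big(1+\frac3p\Big)\ll X^{1-\delta}(\log w)^3.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline}
Let $x$ be large, and set
\[
L=\log_2x,\qquad y=L^{2/3},\qquad z=L^2,\qquad w=x^{1/z},\qquad P=\prod_{p\le z}p.
\]
Note that $\log_2w=L-2\log L$ and $P\le z^z\le\sqrt x$. For each divisor $a$ of $P$, define
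\begin{align*}
\Qq_a&=\{q\in(z,w]:\ \gcd(q-1,a)>1\},\\
\Ss_a&=\{n\le x:\ \gcd(n,P)=a,\text{ and no prime of $\Qq_a$ divides $n$}\}.
\end{align*}
The sets $\Ss_a$ are disjoint. Every cyclic $n\le x$ lies in one of them, since $q\mid n$ implies $q-1\mid\phi(n)$.

For the converse, call $a$ \emph{rough} if it has no prime factor $p\le y$. Suppose that $a$ is rough and that $n\in\Ss_a$ is not cyclic. Choose a prime $p$ dividing $\gcd(n,\phi(n))$; necessarily $p>y$. Then either $p^2\mid n$, or $pq\mid n$ for a prime $q\le x$ with $q\equiv1\pmod p$. In the latter case, if $p\le z$, the definition of $\Ss_a$ forces $q\notin(z,w]$. So for a given $p$, Lemma \ref{lem:AP} shows that the sum of $1/q$ over the possible $q$ is
\[
\ll\frac{\log L}{p}+p^{-1/2}\quad\text{if }y<p\le z,\qquad\qquad\ll\frac Lp+p^{-1/2}\quad\text{if }p>z.
\]
Both bounds are $O(p^{-1/2})$. Hence the number of such $n$, over all rough $a$, is $\ll x\sum_{p>y}p^{-3/2}\ll xL^{-1/3}$. We have shown that
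\begin{equation}\label{eq:reduction}
0\le\sum_{a\mid P}\#\Ss_a-C(x)\le\sum_{\substack{a\mid P\\ a\text{ not rough}}}\#\Ss_a+O(xL^{-1/3}).
\end{equation}
It remains to count the elements of $\Ss_a$ (\S\ref{sec:estimate}) and to add up the counts (\S\ref{sec:end}).

\subsection{Estimating $\#\Ss_a$}\label{sec:estimate}
Write
\[
V_a=\prod_{q\in\Qq_a}\Big(1-\frac1q\Big),\qquad W_a=\prod_{p\mid a}e^{-L/p}.
\]
The elements of $\Ss_a$ are exactly the products $ab$, where $b\le x/a$ is coprime to $P/a$ and to the primes of $\Qq_a$. Apply Lemma \ref{lem:legendre} with $X=x/a\ge\sqrt x$. Since $X^{-1/\log w}(\log w)^3\le e^{-z/2+3L}\ll1/L$, we get
\begin{equation}\label{eq:sieved}
\#\Ss_a=\frac xa\,V_a\prod_{p\mid P/a}\Big(1-\frac1p\Big)+O\Big(\frac{x}{aL}\Big).
\end{equation}

We claim that for every $a\mid P$,
\begin{equation}\label{eq:VW}
V_a=W_a+O\big(\tau(a)L^{-1/3}\big).
\end{equation}
By Lemma \ref{lem:AP}, uniformly for $d\ge1$,
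\[
s(d):=\sum_{\substack{z<q\le w\\ q\equiv1\ (\mathrm{mod}\ d)}}\frac1q=\frac{L+O(\log L)}{\phi(d)}+O(d^{-1/2}).
\]

Suppose first that $a$ has a prime factor $p\le y$. Then $s(p)$ and $L/p$ both exceed $\frac12L^{1/3}$, so $V_a\le e^{-s(p)}$ and $W_a\le e^{-L/p}$ are both $O(1/L)$. This gives \eqref{eq:VW}. Together with \eqref{eq:sieved}, it also shows that
\begin{equation}\label{eq:notrough}
\#\Ss_a\ll\frac{x}{aL}\qquad\text{if $a$ is not rough}.
\end{equation}

Now suppose that $a$ is rough, and note that $L/y^2=y^{-1/2}=L^{-1/3}$. For a prime $p\mid a$ we have $s(p)=L/p+O(L^{-1/3})$. For a composite $d\mid a$ we have $\phi(d)\gg y^2$, and so $s(d)\ll L^{-1/3}$. By inclusion--exclusion,
\[
\sum_{q\in\Qq_a}\frac1q=-\sum_{\substack{d\mid a\\ d>1}}\mu(d)s(d)=\sum_{p\mid a}\frac Lp+O\big(\tau(a)L^{-1/3}\big).
\]
The left side is $-\log V_a+O(1/z)$, and the main term on the right is $-\log W_a$. As $V_a$ and $W_a$ lie in $(0,1]$, we have $|V_a-W_a|\le|\log V_a-\log W_a|$, and \eqref{eq:VW} follows.

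\subsection{Denouement}\label{sec:end}
Insert \eqref{eq:sieved}, \eqref{eq:VW} and \eqref{eq:notrough} into \eqref{eq:reduction}. Since
\[
\sum_{a\mid P}\frac{\tau(a)}a=\prod_{p\le z}\Big(1+\frac2p\Big)\ll(\log L)^2,
\]
the errors total $O(xL^{-1/4})$. The main terms sum to
\[
x\sum_{a\mid P}\ \prod_{p\mid a}\frac{e^{-L/p}}p\prod_{p\mid P/a}\Big(1-\frac1p\Big)=x\prod_{p\le z}\Big(1-\frac{\theta_p}p\Big),\qquad\text{where }\theta_p=1-e^{-L/p}.
\]
As $0\le\theta_p\le L/p$, we have $\sum_{p>z}\theta_p/p\ll1/L$, so the product may be extended over all primes. Thus
\[
C(x)=x\Pi+O(xL^{-1/4}),\qquad\text{where }\Pi=\prod_p\Big(1-\frac{\theta_p}p\Big),
\]
which is \eqref{eq:product}.

To evaluate $\Pi$, we move $\theta_p$ outside the logarithm. From $0\le\theta_p-\theta_p^j\le j(1-\theta_p)$ we obtain
\[
0\le\log\Big(1-\frac{\theta_p}p\Big)-\theta_p\log\Big(1-\frac1p\Big)=\sum_{j\ge2}\frac{\theta_p-\theta_p^j}{jp^j}\le\frac{2e^{-L/p}}{p^2}\ll\min\Big(\frac1{L^2},\frac1{p^2}\Big).
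\]
These differences sum to $O(1/L)$. Now write $\theta_p=\int_0^{L/p}e^{-u}\,du$ and interchange sum and integral, as we may because all terms have the same sign:
\begin{equation}\label{eq:average}
\log\Pi=\sum_p\theta_p\log\Big(1-\frac1p\Big)+O\Big(\frac1L\Big)=\int_0^\infty M(L/u)\,e^{-u}\,du+O\Big(\frac1L\Big).
\end{equation}

Let $\ell=\log L=\log\log\log x$. We claim that, uniformly for all $u>0$,
\begin{equation}\label{eq:taylor}
M(L/u)=-\gamma-\log\ell+\sum_{k=1}^N\frac{(\log u)^k}{k\ell^k}+O_N\bigg(\frac{1+|\log u|^{N+2}}{\ell^{N+1}}\bigg).
\end{equation}
Put $v=(\log u)/\ell$, so that $\log(L/u)=\ell(1-v)$. If $|v|\le\frac12$, Lemma \ref{lem:mertens} gives
\[
M(L/u)=-\gamma-\log\ell-\log(1-v)+O_N(\ell^{-N-1}),
\]
and \eqref{eq:taylor} follows from $-\log(1-v)=\sum_{k=1}^Nv^k/k+O_N(|v|^{N+1})$. If $|v|>\frac12$, we use the trivial bound $|M(t)|\le|\log t|$, which holds because $M(t)=0$ for $t<2$ and $\prod_{2\le j\le t}(1-1/j)\ge1/t$ for $t\ge2$. It gives $|M(L/u)|\le3\ell|v|$. Hence the left side of \eqref{eq:taylor}, like each main term on the right, is $O_N(\ell|v|^{N+2})$. Since $\ell|v|^{N+2}=|\log u|^{N+2}/\ell^{N+1}$, the claim holds in this case too.

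Finally, substitute \eqref{eq:taylor} into \eqref{eq:average}. The integrals $\int_0^\infty(\log u)^ke^{-u}\,du=\Gamma^{(k)}(1)$ converge absolutely, so
\[
\log\Pi=-\gamma-\log\ell+\sum_{k=1}^N\frac{\Gamma^{(k)}(1)}{k\ell^k}+O_N(\ell^{-N-1}).
\]
Exponentiating and using \eqref{eq:ck}, we find that
\[
\Pi=\frac{e^{-\gamma}}{\ell}\Big(1+\frac{c_1}{\ell}+\dots+\frac{c_N}{\ell^N}\Big)+O_N(\ell^{-N-2}).
\]
Since $C(x)=x\Pi+O(xL^{-1/4})$ and $L^{-1/4}\ll_N\ell^{-N-2}$, this proves Theorem \ref{thm:main}.\qed

\end{document}
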